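\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{The contact process with slow dynamic edges\\ at and below the percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the critical infection rate of the Contact Process on Dynamic Edges in
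$\ZZ^d$, $d\ge2$, as the update speed $v$ tends to zero. We prove that it stays
bounded if and only if the edge density $p$ is at least $p_c$. At $p=p_c$ this
contradicts a prediction of Linker and Remenik. Below $p_c$ we find its exact order
for every density outside a discrete set: either it is infinite for small $v$, or
it is of order $v^{-1/k}$ for an integer $k$ that tends to infinity as
$p\uparrow p_c$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The contact process of Harris~\cite{Har} describes an infection that spreads along
the edges of a graph. On a static bond percolation configuration it needs an
infinite cluster in order to survive. This is no longer true when the edges are
resampled over time, because a finite cluster may keep the infection until a new
edge opens on its boundary. In this paper we measure the strength of this effect
when the resampling is slow. We first develop an exploration scheme that compares
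the infection with supercritical percolation, and apply it at the critical density.
We then identify the processes that govern the model at subcritical densities.

\medskip
\noindent\textbf{Contact Process on Dynamic Edges.}
The model, abbreviated CPDE, is due to Linker and Remenik~\cite{LR}. It is built
from independent Poisson processes. Each edge of $\ZZ^d$ carries \emph{opening marks}
at rate $vp$, \emph{closing marks} at rate $v(1-p)$ and \emph{transmission marks} at
rate $\lambda$, and each site carries \emph{cure marks} at rate one. At time $0$ the
edges are open independently with probability $p$. The opening and closing marks,
also called \emph{updates}, then define a stationary environment $(\zeta_t)$. An
\emph{infection path} moves forward in time, avoids the cure marks, and may cross an
edge at a transmission mark if the edge is open at that time. A site is infected at
time $t$ if an infection path from $(0,0)$ reaches it at that time.

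Let $\lambda_0(v,p)$ be the infimum of the values of $\lambda$ for which the infection
survives forever with positive probability. It is non-increasing in $p$. It was shown
in~\cite{LR} that
\begin{equation}
\label{eq:LR}
v\mapsto\lambda_0(v,p)/v\ \text{ is non-increasing},\qquad
\lim_{v\to\infty}\lambda_0(v,p)<\infty,
\end{equation}
and that the immunity threshold
$p_1:=\sup\{p;\ \lambda_0(v,p)=\infty\text{ for some }v>0\}$ lies in $(0,1)$.

Throughout, $d\ge2$ and $p_c$ is the critical point of bond percolation on $\ZZ^d$.
Hil\'ario, Ungaretti, Valesin and Vares~\cite[Theorem~1.1]{HUVV} proved that
$\lambda_0(v,p)\to\infty$ as $v\downarrow0$ if $p<p_c$. For $p>p_c$ they proved that
$\lambda_0(\cdot,p)$ is bounded, by a constant that depends on $p$. Deshayes and
Marchand~\cite{DM} recently showed that $p_1<p_c$. Hence $\lambda_0(v,p_c)$ is finite
for each $v>0$, but their result gives no bound that is uniform in $v$. Our first
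theorem settles the critical case. We write $\lambda_c(\ZZ)$ for the critical rate of
the usual one-dimensional contact process.

\begin{teo}
\label{teo:critical}
For the CPDE on $\ZZ^d$, $d\ge2$, we have
\begin{enumerate}[(i)]
\item $\limsup_{v\downarrow0}\lambda_0(v,p_c)\le\lambda_c(\ZZ)$;
\item $\sup\{\lambda_0(v,p);\ v>0,\ p\in[p_c,1]\}<\infty$.
\end{enumerate}
Consequently, $\lambda_0(\cdot,p)$ is bounded on $(0,\infty)$ if and only if $p\ge p_c$.
\end{teo}

Linker and Remenik~\cite[Section~2.3]{LR} predicted that, as $v\downarrow0$,
$\lambda_0(v,p)$ converges to the critical rate of the contact process on static
percolation with parameter $p$. That rate is infinite when all clusters are finite.
Theorem~\ref{teo:critical} therefore disproves the prediction at $p=p_c$ whenever
there is no infinite cluster at criticality. This absence is known for
$d=2$ (see~\cite{Gri}) and $d\ge11$~\cite{FH}, and proofs for all $d\ge2$ were
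announced in 2026~\cite{An,OA}. Our arguments do not use it.

\medskip
\noindent\textbf{Rate of divergence.}
For large $\lambda$, a cluster with $k+1$ sites keeps the infection for a time of
order $\lambda^k$, while its edges change on the time scale $1/v$. This suggests a
limiting model in which the infection fills clusters instantly, persists in clusters
with more than $k$ sites, and disappears at once from all the others. We call it the
\emph{$k$-threshold process}. It is defined in Section~\ref{sec:threshold}, and $q_k$
denotes its critical density.

\begin{teo}
\label{teo:rate}
Let $d\ge2$. The sequence $(q_k)_{k\ge1}$ is non-decreasing, with $q_1=p_1$,
$q_k<p_c$ for all $k$, and $q_k\to p_c$. For every $k\ge1$:
\begin{enumerate}[(i)]
\item if $q_k<p<p_c$, then $\limsup_{v\downarrow0}v^{1/k}\lambda_0(v,p)<\infty$;
\item if $p<q_{k+1}$, then $\liminf_{v\downarrow0}v^{1/k}\lambda_0(v,p)>0$.
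\end{enumerate}
In particular, for $q_k<p<q_{k+1}$ there are $c,C\in(0,\infty)$ such that
\[
c\,v^{-1/k}\le\lambda_0(v,p)\le C\,v^{-1/k}\qquad\text{for all small }v.
\]
\end{teo}

Together, the two theorems give the order of $\lambda_0(v,p)$ as $v\downarrow0$ for
every $p$ outside the set $\{q_k;\ k\ge1\}$, which accumulates only at $p_c$.

\begin{remark}
Three questions remain open. We do not find the order at $p=q_k$. We do not prove
that $q_k<q_{k+1}$ for every $k$, although the theorem shows that this holds for
infinitely many $k$. Finally, we do not identify the limit of $\lambda_0(v,p)$ for
$p\ge p_c$, and the prediction of~\cite{LR} may well be correct for $p>p_c$.
\end{remark}

\noindent\textbf{Related works.}
The closest work is~\cite{DM}, and two ideas in Section~\ref{sec:scheme} appear there.
The first is that an edge examined for the first time is open with probability $p$,
whatever the time of the examination. The second is that a closed edge can be given
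a second chance while the infection is stored nearby. In~\cite{DM} it is stored on a
single edge, which is why $\lambda$ must grow as $v\downarrow0$. We store it in sets of
size of order $\log(1/v)$. The difficulty is then that one failure affects many edges
at once, and we overcome it by choosing sets with few unexamined boundary edges.
Weighing local losses against local gains is the method of Aizenman and
Grimmett~\cite{AG}. Jahnel, L\"uchtrath and M\"onch~\cite{JLM} used a submartingale
built from percolation clusters to study the contact process on static graphs.

Our analysis of the threshold process adapts two established methods: the decision
tree proof of sharpness of Duminil-Copin, Raoufi and Tassion~\cite{DRT1,DRT2}, and
the block construction of Bezuidenhout and Grimmett~\cite{BG,Lig}. Seiler and
Sturm~\cite{SS} carried out the latter for contact processes in evolving environments
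with finite rates. The decoupling in Section~\ref{sub:lower}, which treats edges that
were not recently updated as open, is taken from~\cite{HUVV}.

\medskip
\noindent\textbf{Summary of the paper.}
Section~\ref{sec:scheme} presents the exploration scheme, and
Section~\ref{sec:critical} uses it to prove Theorem~\ref{teo:critical}.
Section~\ref{sec:threshold} studies the threshold process. Theorem~\ref{teo:rate} is
proved in Section~\ref{sec:sub}.

We write $|x|$ for the $\ell^\infty$ norm and $\Lambda_n:=\{x\in\ZZ^d;\ |x|\le n\}$. An
edge \emph{touches} a set if it has an endpoint in it, and is an edge \emph{of} the set
if it has both. Bernoulli bond percolation with parameter $p$ is denoted by $P_p$,
with expectation $E_p$. Only finitely many sites are infected by any finite time, so
to prove survival it suffices to show that infinitely many sites are ever infected.

\section{Exploration Scheme}
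\label{sec:scheme}

We explore the infected region one block of sites at a time, and never look at a block
again after it has been used. This section isolates the part of the argument that
concerns only static percolation.

\subsection{Blocks}

Fix $\eta\in(0,1)$, an integer $K\ge2$, a finite set $D\subset\ZZ^d$, a site $y\notin D$
and a configuration $\omega$ on the edges of $\ZZ^d\setminus D$. For
$B\subset\ZZ^d\setminus D$, let $\partial B$ be the set of sites outside $D\cup B$ that
have a neighbor in $B$.

We grow a set $B$ together with a subset $A$ of \emph{active} sites, starting from
$A=B=\{y\}$. While $A\ne\emptyset$ and $|B|<K$, we perform the following \emph{round}.
Take the first site $a\in A$ in some fixed order and put $L_0:=\{a\}$. For
$j=1,2,\ldots$, examine the edges from $L_{j-1}$ to $\partial B$, let $L_j$ be the set
of sites reached through the open ones, and add $L_j$ to $B$. Stop at the first $j$
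such that
\begin{equation}
\label{eq:stop}
|L_j|\le\eta\,(|L_1|+\cdots+|L_j|),
\end{equation}
and replace $A$ by $(A\setminus\{a\})\cup L_j$.

The final set $B$ is the \emph{block} of $y$. It is connected by open edges. We let $Y$
be the set of sites of $\partial B$ that are joined to $B$ by an open edge. The pair
$(B,Y)$ is found by examining only edges that touch $B$. If the cluster of $y$ has at
most $K$ sites, then $B$ is that cluster and $Y=\emptyset$. Otherwise $|B|\ge K$.

\begin{lema}
\label{lema:block}
There is $K_0=K_0(d,\eta)\ge2$ such that, for $K\ge K_0$, we always have $|B|\le2K$, and
\[
P_p(Y=\emptyset\mid B)\ge(1-p)^{4d\eta K}.
\]
\end{lema}

\begin{proof}
In a given round, put $n_j:=|L_1|+\cdots+|L_j|$. If~\eqref{eq:stop} fails for
$1,\ldots,j$, then $n_1\ge1$ and $n_j\ge(1-\eta)^{-(j-1)}$. Since $n_j\le(2j+1)^d$, the
round stops after a number of layers bounded in terms of $d$ and $\eta$. So a round adds
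at most $K_0(d,\eta)$ sites, and $|B|\le K+K_0\le2K$.

By~\eqref{eq:stop}, at the end we have $|A|\le\eta|B|$. All edges from $B\setminus A$ to
$\partial B$ have been found closed. The edges from $A$ to $\partial B$ have not been
examined during the rounds, and there are at most $2d|A|\le4d\eta K$ of them.
\end{proof}

From now on $K\ge K_0$. Thus at most $4dK$ edges touch $B$, and $|\partial B|\le4dK$.

\subsection{Comparison with supercritical percolation}

In the next definition, $D_n$ is the region already used and $S_n$ is a set of
\emph{sources}, from which the exploration can continue.

\begin{defi}
\label{def:exploration}
An \emph{exploration with density $p$, loss $\delta$ and gain $g$} is a sequence
$(D_n,S_n)_{n\ge0}$ of pairs of disjoint finite sets, adapted to a filtration
$(\cF_n)$, with the following properties. The set $D_0$ is a box $\Lambda_m$, $m\ge0$,
and $S_0$ consists of all its outer neighbors. If $S_n=\emptyset$, the sequence stays
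constant. Otherwise there are an $\cF_n$-measurable site $y\in S_n$ and a configuration
$\omega$ on $\ZZ^d\setminus D_n$, with conditional law $P_p$ given $\cF_n$, such that
\[
D_{n+1}=D_n\cup B,\qquad S_{n+1}=(S_n\setminus B)\cup Y'.
\]
Here $(B,Y)$ is constructed from $(D_n,y,\omega)$, and $Y'$ is a random subset of
$\partial B$ that satisfies, on the event $\{|B|\ge K\}$,
\begin{align}
\PP(Y\not\subset Y'\mid\cF_n,\omega)&\le\delta,\tag{L}\label{eq:L}\\
\PP(z\in Y'\mid\cF_n,\omega)&\ge g\quad\text{for all $z\in\partial B$, if $Y=\emptyset$.}
\tag{G}\label{eq:G}
\end{align}
\end{defi}

\begin{prop}
\label{prop:scheme}
Suppose that
\begin{equation}
\label{eq:kappa}
\kappa:=g\,(1-p_c)^{4d\eta K}-4dK\delta>0.
\end{equation}
There is $\eps=\eps(d,K,\kappa)\in(0,p_c/2]$ such that, for $p\in[p_c-\eps,p_c]$, every
exploration with density $p$, loss $\delta$ and gain $g$ satisfies
$\PP(S_n\ne\emptyset\text{ for all }n)>0$.
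\end{prop}

\begin{proof}
Put $q:=p_c+\eps$. In this proof $C$ denotes constants that depend only on $d$ and $K$.
Let $\cC(D)$ be the set of sites that lie in an infinite open cluster of
$\ZZ^d\setminus D$, and define
\[
u(D,S):=P_q\bigl(S\cap\cC(D)=\emptyset\bigr).
\]
We show that $u(D_n,S_n)$ is a supermartingale when $\eps$ is small. This suffices,
because $u(D,\emptyset)=1$ and $u(D_0,S_0)\le1-P_q(0\leftrightarrow\infty)<1$.

Condition on $\cF_n$, and write $(D,S)=(D_n,S_n)$ and $u=u(D,S)$. For a connected set
$B$ with $y\in B\subset\ZZ^d\setminus D$, and for $Z\subset\partial B$, let
\begin{gather*}
\varphi(B,Z):=P_q\bigl((S\cup Z)\cap\cC(D\cup B)=\emptyset\bigr),\\
I(B):=\varphi(B,\emptyset)-\varphi(B,\partial B),\qquad
\iota(B):=\max_{z\in\partial B}\bigl[\varphi(B,\emptyset)-\varphi(B,\{z\})\bigr],
\end{gather*}
with $\iota(B)=0$ if $\partial B=\emptyset$. Then $u(D_{n+1},S_{n+1})=\varphi(B,Y')$.
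Note that $I(B)$ is the probability that $\cC(D\cup B)$ meets $\partial B$ but not $S$.
A union bound gives $I(B)\le4dK\iota(B)$ when $|B|\le2K$. All errors will be compared
with
\[
\Gamma:=E_p\bigl[\iota(B)\,\I_{\{|B|\ge K\}}\bigr].
\]

\emph{Step 1: the static exploration.}
An infinite self-avoiding open path from $S$ in $\ZZ^d\setminus D$ either avoids the
block $B$, or moves to $Y$ after its last visit to $B$. Conversely, every site of $Y$ is
connected to $y\in S$. Hence $S$ meets $\cC(D)$ if and only if $S\cup Y$ meets
$\cC(D\cup B)$. Since $(B,Y)$ is found by examining edges that touch $B$,
\begin{equation}
\label{eq:mart}
E_q\,\varphi(B,Y)=u.
\end{equation}
For a deterministic $B$, the same last-visit argument and the inclusion
$\cC(D\cup B)\subset\cC(D)$ give $\varphi(B,\partial B)\le u\le\varphi(B,\emptyset)$.
As $\varphi(B,\cdot)$ is decreasing,
\begin{equation}
\label{eq:osc}
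|\varphi(B,Z)-u|\le I(B)\qquad\text{for all }Z\subset\partial B.
\end{equation}

\emph{Step 2: changing the density.}
We claim that $I(B)\le C\Gamma$ for every possible value $B$ of the block. If
$|B|\ge K$, this holds because the value $B$ has $P_p$-probability at least $1/C$ for
$p\in[p_c/2,p_c]$.

Suppose $|B|<K$. On the event whose probability is $I(B)$, there is an infinite
self-avoiding open path that starts in $\partial B$ and avoids $D\cup B$. Add its first
$K-|B|$ sites to $B$, and call the resulting set $B'$. The next site of the path is in
$\partial B'\cap\cC(D\cup B')$, and $S$ does not meet $\cC(D\cup B')\subset\cC(D\cup B)$.
Thus $I(B)\le\sum_{B'}I(B')$, where the sum is over the at most $C$ connected sets
$B'\subset\ZZ^d\setminus D$ of size $K$ that contain $y$. Each of them is a possible
value of the block, since it may be the whole cluster of $y$. The claim follows.

At most $4dK$ edges are examined in finding $(B,Y)$. Its laws under $P_p$ and $P_q$ are
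therefore at total variation distance at most $4dK(q-p)\le8dK\eps$. Together
with~\eqref{eq:mart}, \eqref{eq:osc} and the claim, this yields
\begin{equation}
\label{eq:density}
E_p\,\varphi(B,Y)\le u+C\eps\Gamma.
\end{equation}

\emph{Step 3: loss against gain.}
If $|B|<K$, then $Y=\emptyset$ and $\varphi(B,Y')\le\varphi(B,Y)$. Now let $|B|\ge K$.
If $Y\ne\emptyset$, we use
\[
\varphi(B,Y')\le\varphi(B,Y)+I(B)\,\I_{\{Y\not\subset Y'\}}.
\]
If $Y=\emptyset$, we take a site $z$ attaining the maximum in $\iota(B)$ and use
\[
\varphi(B,Y')\le\varphi(B,Y)-\iota(B)\,\I_{\{z\in Y'\}}.
\]
By~\eqref{eq:L} and~\eqref{eq:G}, in all cases
\[
\EE[\varphi(B,Y')\mid\cF_n,\omega]\le\varphi(B,Y)
+\bigl(4dK\delta-g\,\I_{\{Y=\emptyset\}}\bigr)\,\iota(B)\,\I_{\{|B|\ge K\}}.
\]
Average over $\omega$, using Lemma~\ref{lema:block} and~\eqref{eq:density}, to obtain
\[
\EE[\varphi(B,Y')\mid\cF_n]\le u+(C\eps-\kappa)\Gamma.
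\]
The right-hand side is at most $u$ if $\eps\le\kappa/C$.
\end{proof}

\section{The Critical Density}
\label{sec:critical}

In this section $\lambda>\lambda_c(\ZZ)$ is fixed.

\subsection{Storing the infection in a tree}

For the usual contact process on a finite graph $G$, let $\tau_G$ be the extinction
time from full occupancy, and write $(x,s)\rightsquigarrow(y,t)$ when there is an
infection path between these points. There is $c_1=c_1(\lambda,d)\in(0,1)$ such that,
for every tree $\cT\subset\ZZ^d$ with $n\ge2$ vertices, all $x,y\in\cT$ and all $s\ge0$,
\begin{gather}
\PP(\tau_\cT\le s)\le s\,e^{-c_1n},\label{eq:life}\\
\PP\bigl((x,0)\rightsquigarrow(y,t)\text{ for some }t\le n/c_1\bigr)\ge c_1.\label{eq:hit}
\end{gather}
The first bound combines two results of Mountford, Mourrat, Valesin and
Yao~\cite{MMVY}, namely $\EE\tau_\cT\ge e^{c_1n}$ and
$\PP(\tau_\cT\le s)\le s/\EE\tau_\cT$. The second is an estimate on line segments,
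applied to the path from $x$ to $y$. All three are stated
in~\cite[Theorem~1.1(ii) and Section~2.2]{SV}.

Put $W:=K^{14}$. We say that a set of times is \emph{rich from $t$} if it contains
$K^6$ points of $[t,t+W]$ at mutual distances at least $K^2$.

\begin{lema}
\label{lema:store}
The following holds for all large $K$. Let $\cT\subset\ZZ^d$ be a tree with $n\in[K,2K]$
vertices, let $x,y\in\cT$, and let $z\notin\cT$ be a neighbor of $x$. Run the contact
process on $\cT$, infecting $y$ at each time of a given set that is rich from $0$.
Then, for any $t\ge W$, the set of transmission marks of the edge $xz$ at which $x$ is
infected is rich from $t$ with probability at least $1-(t+W+3)e^{-c_1K}$.
\end{lema}

\begin{proof}
We first show that, for all $a,b\in\cT$,
\begin{equation}
\label{eq:mix}
\PP\bigl((a,0)\rightsquigarrow(b,s)\bigr)\ge K^{-5}\qquad\text{for }s\in[K^2,W].
\end{equation}
Let $\xi^b$ be the process started from $\{b\}$. By~\eqref{eq:life} and additivity,
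the process started from some single site survives up to time $W$ with probability at
least $1/(2n)$. By~\eqref{eq:hit}, $\PP(\xi^b_W\ne\emptyset)\ge c_1/(2n)$ for every $b$.
Let $\hat\xi^b$ be an independent copy of $\xi^b$. For $r\le W$, self-duality and the
Cauchy--Schwarz inequality give
\[
\PP(b\in\xi^b_r)=\PP\bigl(\xi^b_{r/2}\cap\hat\xi^b_{r/2}\ne\emptyset\bigr)
\ge\frac1n\sum_{a\in\cT}\PP(a\in\xi^b_{r/2})^2
\ge\frac{(\EE|\xi^b_{r/2}|)^2}{n^2}\ge\frac{c_1^2}{4n^4}.
\]
Using~\eqref{eq:hit} once more, with the strong Markov property, we get~\eqref{eq:mix}.

We may assume that $y$ is infected from outside only at times $s_1<\cdots<s_{K^6}$ in
$[0,W]$, with gaps at least $K^2$. If the process is empty at time $t+W$, then the dual
process started from $\cT\times\{t+W\}$ misses all the points $(y,s_i)$. This dual dies
before reaching time $0$ with probability at most $(t+W)e^{-c_1K}$. If it is alive at
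time $s_{i+1}$, then by~\eqref{eq:mix} it contains $y$ at time $s_i$ with conditional
probability at least $K^{-5}$. Hence the process is alive throughout $[W,t+W]$, except
with probability at most
\[
(t+W)e^{-c_1K}+(1-K^{-5})^{K^6-1}\le(t+W)e^{-c_1K}+2e^{-K}.
\]

Take $\lfloor K^{12}/2\rfloor$ consecutive intervals of length $2K^2$ in $[t,t+W]$. Call
one of them successful if $x$ is infected at its midpoint and, during the next unit of
time, $x$ has no cure mark and $xz$ has a transmission mark. Given the past, and given
that the process is alive when the interval starts, this has probability at least
$e^{-1}(1-e^{-\lambda})K^{-5}$. By comparison with a binomial variable whose mean is of
order $K^7$, the probability that the process stays alive and has fewer than $K^6$
successes is at most $e^{-K}$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:critical}}

\begin{proof}[Proof of Theorem~\ref{teo:critical}(i)]
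We show that the CPDE with $p=p_c$ survives for all small $v$. Let
\[
K:=\bigl\lceil(3/c_1)\log(1/v)\bigr\rceil,\qquad s_*:=\frac1{Kv}.
\]
Fix $\eta\in(0,1)$, depending only on $c_1$ and $d$, such that
$(1-p_c)^{4d\eta K}\ge v^{1/4}$ for small $v$. We take $v$ so small that $K\ge K_0$,
$s_*\ge2W$, and Lemma~\ref{lema:store} applies with failure probability at most $v$ for
$t\in\{W,s_*\}$. This is possible because $e^{-c_1K}\le v^3$.

For $y\notin D$, call $s$ a \emph{$D$-entrance time} of $y$ if some infection path from
$(0,0)$ stays in $D$ before time $s$ and jumps to $y$ at time $s$. These times are
determined by the \emph{data of $D$}, that is, the cure marks of its sites and the
initial states and marks of the edges touching it. We construct an exploration in which
$\cF_n$ is generated by $D_n$ and its data. Each $y\in S_n$ will carry an
$\cF_n$-measurable time $t(y)$ from which its $D_n$-entrance times are rich.

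Let $D_0:=\{0\}$. We condition on the event that the $D_0$-entrance times of every
neighbor of the origin are rich from $0$. It belongs to $\cF_0$ and has positive
probability.

Given $(D_n,S_n)$, take the first $y\in S_n$, put $t:=t(y)$, and let $\omega$ be the
restriction of $\zeta_t$ to $\ZZ^d\setminus D_n$. Let $Y'$ be the set of
$z\in\partial B$ whose $(D_n\cup B)$-entrance times are rich from $t+W$ or from
$t+s_*$. Each new source receives the corresponding time as $t(z)$, and old sources keep
their times.

By induction, the event $\{D_n=D\}$ depends only on the data of $D$. Given $\cF_n$, the
marks and initial states in $\ZZ^d\setminus D_n$ therefore retain their original law.
As the environment is stationary, $\omega$ has conditional law $P_{p_c}$. Moreover, the
marks in $\ZZ^d\setminus D_n$ after time $t$ are independent of $(\cF_n,\omega)$.

Suppose that $|B|\ge K$, and let $\cT$ be a spanning tree of $B$ that is open in
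$\omega$. We check~\eqref{eq:L} first. Except with probability $8dKWv$, no edge of
$\ZZ^d\setminus D_n$ touching $B$ is updated during $(t,t+2W]$. In that case we apply
Lemma~\ref{lema:store} to each $z\in Y$ and an open edge joining it to $B$. It shows
that $z\in Y'$ except with probability $v$. So~\eqref{eq:L} holds with
$\delta:=12dKWv$.

To check~\eqref{eq:G}, let $z\in\partial B$ and let $x\in B$ be a neighbor of $z$. With
probability at least $e^{-2Kv(s_*+W)}\ge e^{-3}$, neither $xz$ nor any edge of $\cT$ has
a closing mark in $(t,t+s_*+W]$. Independently, $xz$ has an opening mark in $(t,t+s_*]$
with probability $1-e^{-p_c/K}\ge p_c/(2K)$. When both events occur,
Lemma~\ref{lema:store} gives $z\in Y'$ with probability at least $1/2$.
So~\eqref{eq:G} holds with $g:=e^{-3}p_c/(4K)$.

Since $K$ and $W$ are bounded by powers of $\log(1/v)$, we have $gv^{1/4}>4dK\delta$ for
small $v$, which gives~\eqref{eq:kappa}. By Proposition~\ref{prop:scheme}, the
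exploration goes on forever with positive probability. The sources selected at
different steps are distinct, and each of them is infected at some time. Hence the
infection survives with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:critical}(ii)]
By monotonicity it is enough to consider $p=p_c$. By (i), $\lambda_0(\cdot,p_c)$ is
bounded on some interval $(0,v_0]$. By~\eqref{eq:LR}, it is also bounded on compact
subsets of $[v_0,\infty)$ and near infinity. The unboundedness for $p<p_c$ is
\cite[Theorem~1.1(i)]{HUVV}, and it also follows from Theorem~\ref{teo:rate}(ii).
\end{proof}

\section{The Threshold Process}
\label{sec:threshold}

From now on time is rescaled so that the environment has speed one. We extend the
environment to negative times by stationarity. By convention, an edge is open at the
instants at which it changes state.

Fix $k\ge1$. A point $(x,t)$ is \emph{heavy} if the cluster of $x$ in $\zeta_t$ has more
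than $k$ sites. This depends only on the edges of $x+\Lambda_k$. A \emph{$k$-path} is a
path of heavy points made of finitely many pieces. Each piece is either a vertical
segment traversed forward in time, or an instantaneous step across an open edge.
Let $A_n$ be the event that some $k$-path leads from $\{0\}\times[0,1]$ to a point
$(x,t)$ with $\max(|x|,t)\ge n$. Define
\[
\theta_n(p):=\PP(A_n)\ \ (n\ge1),\qquad\theta_0:=1,\qquad
q_k:=\sup\{p\in[0,1);\ \theta_n(p)\to0\}.
\]
The function $\theta_n$ is non-decreasing in $p$, and non-increasing in $n$ and in $k$.
Thus $(q_k)$ is non-decreasing.

An event is \emph{increasing} if it is preserved by adding opening marks, removing
closing marks and opening edges at the initial time. Such events satisfy the FKG
inequality~\cite[Chapter~20]{LP}. We also use two standard consequences of contour
counting; see~\cite{Gri} and~\cite[Section~10]{Dur}.
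\begin{enumerate}[(P1)]
\item For each $R$ there is $\eps_0(d,R)>0$ such that an $R$-dependent site percolation
on $\ZZ^d\times\ZZ_+$ with marginals at most $\eps_0$ has a.s.\ no infinite cluster.
Here sites at $\ell^\infty$ distance one are adjacent.
\item There is $\eps_1>0$ with the following property. Suppose that, in a site
percolation on $\ZZ_+^2$, any $m$ sites at mutual distances at least $7$ are all closed
with probability at most $\eps_1^m$. Then with positive probability there is an infinite
oriented open path from the origin.
\end{enumerate}

\subsection{Location of the critical points}

\begin{prop}
\label{prop:qk}
We have $q_k<p_c$ for every $k$, and $q_k\to p_c$ as $k\to\infty$.
\end{prop}

\begin{proof}
We apply Proposition~\ref{prop:scheme} with $\eta=1/2$ and $K=\max(K_0,k+1)$. Let
$p\in[p_c/2,p_c]$. Say that a point is \emph{$D$-reached} if a $k$-path from $(0,0)$
leads to it when all edges that do not touch $D$ are kept closed.

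We explore as in Section~\ref{sec:critical}, now requiring that $(y,t(y))$ be
$D_n$-reached for each $y\in S_n$. We start from $D_0=\Lambda_k$, conditioning on all
edges touching $D_0$ being open at time $0$. At each step, with $t=t(y)$, we let $Y'$ be
the set of $z\in\partial B$ such that $(z,t)$ or $(z,t+1)$ is $(D_n\cup B)$-reached.

Suppose $|B|\ge K$. Then all sites of $B$ are heavy at time $t$, so $Y\subset Y'$ and
we may take $\delta=0$. Given $z\in\partial B$, fix an open spanning tree of $B$ and an
edge $e$ from $B$ to $z$. If none of these edges has a closing mark in $(t,t+1]$, and
$e$ has an opening mark there, then $z\in Y'$. So we may take
$g=e^{-2K}(1-e^{-p_c/2})$. Proposition~\ref{prop:scheme} gives $\eps>0$ such that
$\theta_n(p_c-\eps)$ does not tend to zero. Hence $q_k<p_c$.

Now fix $p<p_c$, and choose integers $m,\tau\ge1$ with $p+e^{-\tau}+1/m<p_c$. Call
$(z,i)\in\ZZ^d\times\ZZ_+$ bad if $(kz+\Lambda_k)\times[i,i+1]$ contains a heavy point
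for the environment restarted with all edges open at time $i-\tau$. This environment
dominates $\zeta$. The range of dependence of the bad sites does not depend on $k$.

In each subinterval of $[i,i+1]$ of length $1/m$, the edges that are open at some time
form a Bernoulli percolation of density at most $p+e^{-\tau}+1/m$. By exponential decay
of subcritical cluster sizes~\cite[Theorem~6.75]{Gri}, a site is bad with probability at
most $m(2k+1)^de^{-\psi k}$, where $\psi>0$ does not depend on $k$. For large $k$, (P1)
shows that the $k$-paths from $\{0\}\times[0,1]$ are a.s.\ confined to a bounded region.
Thus $q_k\ge p$.
\end{proof}

\subsection{Exponential decay}

We need two known results. The first is the OSSS inequality~\cite{OSSS}, in the form
given in~\cite[Section~2.3]{DRT2}. Let $f$ be a $\{0,1\}$-valued function of independent
variables $X_\alpha$, and consider an algorithm that determines $f$ by querying these
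variables one at a time. Then
\[
\Var f\le\sum_\alpha\PP(X_\alpha\text{ is queried})\,\Inf_\alpha(f),
\]
where $\Inf_\alpha(f)$ is the probability that resampling $X_\alpha$ changes $f$.

The second is~\cite[Lemma~3.1]{DRT1}. Let $f_n$ be a convergent, uniformly bounded
sequence of non-negative, non-decreasing, differentiable functions on $[a,b]$ such that
$f_n'\ge nf_n/\sum_{m<n}f_m$ for all $n\ge1$. Then there is $p_*\in[a,b]$ such that
$f_n(p)$ decays exponentially for $p<p_*$, and $\lim_nf_n(p)\ge p-p_*$ for $p>p_*$.

\begin{prop}
\label{prop:sharp}
If $0<p<q_k$, then $\theta_n(p)$ decays exponentially in $n$.
\end{prop}

\begin{proof}
Fix $a\in(0,q_k)$. We show that there is $c>0$ such that, on $[a,q_k]$,
\begin{equation}
\label{eq:diff}
\theta_n'\ge\frac{c\,n\,\theta_n}{\sum_{m<n}\theta_m}\qquad\text{for all }n\ge1.
\end{equation}
The lemma just quoted, applied to $\theta_n/c$, then gives the result, because
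$p_*=q_k$ by the definition of $q_k$. Constants below depend only on $a$, $d$ and $k$.

Let $Q:=\Lambda_n\times[0,n]$ and $\Sigma_j:=\{(x,t)\in Q;\ \max(|x|,t)=j\}$. The event
$A_n$ occurs if and only if a $k$-path in $Q$ joins $\{0\}\times[0,1]$ to $\Sigma_n$.
Such a path meets $\Sigma_j$ for every $1\le j\le n$. For each edge $e$ of
$\Lambda_{n+k}$, let $X_{e,-1}:=\zeta_0(e)$, and for $0\le i<n$ let $X_{e,i}$ record the
updates of $e$ in $(i,i+1]$. These variables are independent and determine $A_n$.

\emph{Influences.}
Call $(e,t)$ pivotal if $A_n$ holds when an opening mark is added at $(e,t)$ and fails
when a closing mark is added there instead. Given their times, the updates are opening
marks independently with probability $p$. Russo's formula and the Mecke formula give
\[
\theta_n'=\sum_e\Bigl(\PP(\zeta_0(e)\text{ is pivotal})
+\int_0^n\PP((e,t)\text{ is pivotal})\,dt\Bigr).
\]
The influence of $X_{e,i}$ is twice the expected conditional variance of $\I_{A_n}$ given
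the other variables. If adding a mark at $(e,t)$ changes $\I_{A_n}$, then $(e,t)$ is
pivotal. For $i\ge0$, the Poincar\'e inequality for Poisson
processes~\cite[Chapter~18]{LP} therefore bounds this influence by
$2\int_i^{i+1}\PP((e,t)\text{ is pivotal})\,dt$. The influence of $X_{e,-1}$ is at most
the probability that it is pivotal. Hence
\begin{equation}
\label{eq:inf}
\sum_{e,i}\Inf_{e,i}(\I_{A_n})\le2\theta_n'.
\end{equation}

\emph{Algorithms.}
A \emph{cell} is a set $\{x\}\times[i,i+1]\subset Q$ with $i$ an integer, denoted by
$(x,i)$. To \emph{process} it, we do the following for each edge $e$ of $x+\Lambda_k$. We
query $X_{e,i}$, and then $X_{e,i-1},X_{e,i-2},\ldots$ until one of the latter contains
a mark or is the initial state. This reveals the heavy points of the cell and the steps
that are available from it.

Fix $1\le j\le n$. Process the cells that meet $\Sigma_j$. Then keep processing every
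cell that is found to contain a point joined to $\Sigma_j$ by a $k$-path in $Q$, in
either direction of time. This determines $A_n$. Let $E^j_{x,i}$ be the event that the
cell $(x,i)$ meets $\Sigma_j$ or contains such a point. It is increasing, and only cells
for which it holds are processed.

Put $m:=|\max(|x|,i)-j|$. If $m\ge2$, then $E^j_{x,i}$ implies a translate of $A_m$ or of
its time reversal. The environment is reversible, so $\PP(E^j_{x,i})\le2\theta_m$.
Consequently
\[
\sum_{j=1}^n\PP(E^j_{x,i})\le C\sum_{m<n}\theta_m.
\]

The variable $X_{e,i}$ is queried only if, for some $x$ within distance $k$ of $e$ and
some $i'\ge i$, the event $E^j_{x,i'}$ holds and $e$ has no update in $J:=(i+1,i']$. For
any increasing event $E$,
\begin{align*}
\PP(E,\ e\text{ has no update in }J)
&\le e^{-|J|}\,\PP(E\mid e\text{ has no closing mark in }J)\\
&\le e^{-p|J|}\,\PP(E).
\end{align*}
Summing over $x$, $i'$ and $j$, we see that the probabilities that the $n$ algorithms
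query $X_{e,i}$ add up to at most $C\sum_{m<n}\theta_m$. Now sum the OSSS inequality over
$j$ and use~\eqref{eq:inf} to get
\[
n\,\theta_n(1-\theta_n)\le C\,\theta_n'\sum_{m<n}\theta_m.
\]
Finally, $1-\theta_n$ is bounded below by the probability that the origin is isolated
throughout $[0,1]$. This proves~\eqref{eq:diff}.
\end{proof}

\subsection{A finite-size criterion}

Let $\zeta^n$ be the environment started at time $0$ with the edges of $\Lambda_n$ open
and all other edges closed. For $L>n$, let $\zeta^{n,L}$ be obtained from $\zeta^n$ by
keeping closed forever all edges that are not edges of $\Lambda_L$. For $1\le j\le d$ and
$\sigma\in\{-1,1\}^d$, define the piece of face
\[
\Phi_L(j,\sigma):=\{x\in\ZZ^d;\ x_j=\sigma_jL,\ 0\le\sigma_lx_l\le L\text{ for }l\ne j\}.
\]
There are $r:=d2^d$ pairs $(j,\sigma)$.

\begin{prop}
\label{prop:block}
Let $q_k<p<p_c$ and $\eps\in(0,1)$. There are integers $\ell>n\ge k$ and $T$ such that
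the following holds for $\zeta^{n,2\ell}$ with probability at least $1-\eps$. For every
$(j,\sigma)$ there are $w\in\Phi_\ell(j,\sigma)$ and an integer $t\in[1,T]$ such that a
$k$-path leads from $\Lambda_n\times\{0\}$ to $(w,t)$, and all edges of $w+\Lambda_n$ are
open at time $t$.
\end{prop}

\begin{proof}
\emph{Step 1: large boxes survive.}
Let $U_n$ be the event that the $k$-paths for $\zeta^n$ that start in
$\Lambda_n\times\{0\}$ visit infinitely many sites. We show that $\PP(U_n)\to1$.

Take $p'\in(q_k,p)$. At density $p'$, with positive probability the $k$-paths from
$\{0\}\times[0,1]$ cover an unbounded region. They then a.s.\ visit infinitely many sites,
because for each finite set there is a time $t>1$ at which all edges touching it are
closed. Choose $\tau$ with $p(1-e^{-\tau})\ge p'$. From time $\tau$ on, the environment of
density $p$ started with all edges closed dominates the stationary one of density $p'$.

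Let $G_x$ be the event that both of the following hold:
\begin{itemize}
\item for the environment started with all edges closed, the $k$-paths from
$\{x\}\times[\tau,\tau+1]$ visit infinitely many sites;
\item no edge of $x+\Lambda_k$ has a closing mark in $[0,\tau+1]$.
\end{itemize}
By FKG, $\PP(G_x)>0$. By ergodicity under spatial shifts, a.s.\ some $G_x$ occurs. Since
$G_x\subset U_n$ for $x\in\Lambda_{n-k}$, the claim follows. We fix $n\ge k$ with
$\PP(U_n^c)<(\eps/4r)^r$.

\emph{Step 2: the boundary is hit many times.}
Let $H_L$ be the set of points $(x,t)$ with $|x|=L$ that are reached from
$\Lambda_n\times\{0\}$ by $k$-paths for $\zeta^{n,L}$. Let $N_L$ be the number of cells
$\{x\}\times[i,i+1]$, $i\in\ZZ_+$, that meet $H_L$. Both are measurable with respect to
the $\sigma$-field $\mathcal G_L$ generated by the marks of the edges of $\Lambda_L$.

Suppose that for every $(x,t)\in H_L$, all edges from $x$ to $\Lambda_L^c$ are closed in
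$\zeta^n_t$. We claim that $U_n$ fails. Otherwise, take a $k$-path for $\zeta^n$ from
$\Lambda_n\times\{0\}$ that leaves $\Lambda_L$. Let $t>0$ be the first time at which its
cluster contains an open edge leaving $\Lambda_L$. Before time $t$ it is a $k$-path for
$\zeta^{n,L}$. The cluster in $\zeta^{n,L}_t$ of its position just before $t$ is still
heavy, and it contains an endpoint $x$ of an open edge leaving $\Lambda_L$. Then
$(x,t)\in H_L$, a contradiction.

An edge leaving $\Lambda_L$ is closed throughout a given unit interval with probability
at least $(1-p)e^{-1}$. By FKG, on $\{N_L\le M\}$ we therefore have
\[
\PP(U_n^c\mid\mathcal G_L)\ge\bigl((1-p)e^{-1}\bigr)^{dM}.
\]
L\'evy's zero-one law now shows that $N_L\to\infty$ a.s.\ on $U_n$.

The edges that have an opening mark in $[0,1]$ have density $1-e^{-p}<p_c$. Hence the
probability that $H_L$ contains a point with $t\le1$ tends to zero as $L\to\infty$. Let
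$N_L(j,\sigma)$ count the cells that meet $H_L$ and have $x\in\Phi_L(j,\sigma)$ and
$i\ge1$. These $r$ variables are increasing and have the same law. By FKG, for every $M$,
\begin{equation}
\label{eq:orthant}
\limsup_{L\to\infty}\PP\bigl(N_L(j,\sigma)\le M\bigr)^r
\le\limsup_{L\to\infty}\PP(N_L\le rM)\le\PP(U_n^c)<(\eps/4r)^r.
\end{equation}

\emph{Step 3: creating an open box.}
Put $\ell:=L+n+1$. To a cell $(x,i)$ counted by $N_L(j,\sigma)$ we associate the site
$w:=x+\sigma_j(n+1)e_j\in\Phi_\ell(j,\sigma)$. The box $w+\Lambda_n$ lies in
$\Lambda_{2\ell}\setminus\Lambda_L$ and is joined to $x$ by an edge. Call the cell
successful if this edge and all edges of $w+\Lambda_n$ have an opening mark in $(i-1,i]$
and no closing mark in $(i-1,i+1]$. In that case $w$ and $t=i+1$ have the required
properties.

Given $\mathcal G_L$, each counted cell is successful with probability $\alpha(n,p,d)>0$.
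The marks involved are shared with a number of other cells that is bounded in terms of
$n$ and $d$. So there is $M$, not depending on $L$, such that any $M$ counted cells
include a successful one with conditional probability at least $1-\eps/4r$. Fix this $M$
and choose $L$ by~\eqref{eq:orthant}. With probability at least $1-\eps/2$, every pair
$(j,\sigma)$ has a successful cell. It remains to take $T$ large.
\end{proof}

\section{Subcritical Densities}
\label{sec:sub}

We keep the time scale of Section~\ref{sec:threshold}. An interval of length $s$ thus
corresponds to $s/v$ units of time for the cure and transmission marks.

\subsection{The contact process on small graphs}

\begin{lema}
\label{lema:small}
Consider the usual contact process $\xi$, with $\lambda\ge1$, on a connected subgraph
$G$ of $\ZZ^d$ with $m\le M$ vertices. There is $C=C(d,k,M)$ such that:
\begin{enumerate}[(i)]
\item if $m\le k$, then $\PP(\tau_G\ge s)\le C\lambda^{k-1}/s$ for all $s>0$;
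\item if $m>k$ and $\xi_0\ne\emptyset$, then
$\PP(\xi_s\ne G)\le C(\lambda^{-1/2}+s\lambda^{-k})$ for all $s\ge1$.
\end{enumerate}
\end{lema}

\begin{proof}
(i) The number of infected sites is dominated by a birth and death chain on
$\{0,\ldots,k\}$ with birth rate $b:=2dk\lambda$ and death rate one. The mean time $h_j$
that this chain takes to go from $j$ to $j-1$ satisfies $h_k=1$ and $h_j=1+bh_{j+1}$.
Hence $\EE\tau_G\le k^2b^{k-1}$, and Markov's inequality applies.

(ii) We may assume that $\rho:=M/\lambda\le1/2$. The number of infected sites dominates
a chain on $\{0,\ldots,m\}$ with birth rate $\lambda$ and death rate $M$, absorbed at $0$.
Started from $j\ge1$, this chain hits $0$ before $m$ with probability at most $\rho^j$. On
average it jumps from $m$ to $m-1$ at most $Ms$ times by time $s$. Thus
\[
\PP(\xi_s=\emptyset)\le\rho+Ms\rho^{m-1}\le\rho+Ms\rho^k.
\]
Except with probability $M\lambda^{-1/2}$, there is no cure mark in
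$[s-\lambda^{-1/2},s]$. In the absence of cures, a non-empty infection fills $G$ in mean
time at most $M/\lambda$. So it does so within that interval, except with probability
$M\lambda^{-1/2}$.
\end{proof}

\subsection{Proof of Theorem~\ref{teo:rate}(i)}

\begin{prop}
\label{prop:upper}
If $q_k<p<p_c$, there is $C$ such that the CPDE survives with positive probability
whenever $v\le1/C$ and $\lambda^kv\ge C$.
\end{prop}

\begin{proof}
Take $n$, $\ell$ and $T$ from Proposition~\ref{prop:block} with $\eps=\eps_1/2$, where
$\eps_1$ is given by (P2). There is a \emph{seed} at $(x,t)$ if all sites of
$x+\Lambda_n$ are infected and all its edges are open at time $t$. Run the infection from
$\Lambda_n$ in the environment $\zeta^{n,2\ell}$. Let $F$ be the event that, for every
$(j,\sigma)$, there is a seed at some $(w,t)$ with $w\in\Phi_\ell(j,\sigma)$ and
$t\in\{1,\ldots,T\}$. It depends only on the marks in $\Lambda_{2\ell}\times(0,T]$. We
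first show that $\PP(F)\ge1-\eps_1$ if $C$ is large.

Let $0=u_0<\cdots<u_N=T$ list the integers in $[0,T]$ together with the update times of
the edges of $\Lambda_{2\ell}$ in that interval. The clusters are constant on each
$(u_i,u_{i+1})$. Let $H$ be the event that, for every $i$, each of these clusters that
has more than $k$ sites and contains an infected site at time $u_i$ is fully infected at
time $u_{i+1}$.

Condition on the environment. Once $v$ is smaller than all the gaps $u_{i+1}-u_i$,
Lemma~\ref{lema:small}(ii) bounds the probability of $H^c$ by a constant times
$N\bigl(\lambda^{-1/2}+(\lambda^kv)^{-1}\bigr)$. By dominated convergence, $\PP(H)\to1$ as
$v\to0$ and $\lambda^kv\to\infty$.

During $(u_i,u_{i+1})$, a $k$-path stays in one cluster, which has more than $k$ sites.
The clusters that it occupies in two consecutive intervals are nested, since at most one
edge changes at $u_i$. By induction, on $H$ the cluster occupied during $(u_i,u_{i+1})$ by
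a $k$-path from $\Lambda_n\times\{0\}$ is fully infected at time $u_{i+1}$. Integers are
a.s.\ not update times, so $H$ and the event in Proposition~\ref{prop:block} together
imply $F$. This proves the bound on $\PP(F)$.

With positive probability the CPDE has a seed at $(0,1)$, so we may assume that it starts
with a seed at $(0,0)$. For $z\in\ZZ_+^2\times\{0\}^{d-2}$, let $t_z$ be the first
integer time at which there is a seed centered in $\ell z+\Lambda_\ell$. Let $x_z$ be the
first such center in a fixed order. Call $z$ closed if $t_z<\infty$ and the translate of
$F$ by $(x_z,t_z)$ fails, and open otherwise.

Suppose that $z$ is open and $t_z<\infty$, and let $j\in\{1,2\}$. Take $\sigma_j=1$, and
for $l\ne j$ take $\sigma_l$ with $\sigma_l(x_z-\ell z)_l\le0$. Then
\[
x_z+\Phi_\ell(j,\sigma)\subset\ell(z+e_j)+\Lambda_\ell,
\]
so $t_{z+e_j}<\infty$ by monotonicity. An infinite oriented open path from the origin
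therefore implies survival.

Fix $m$ sites $z$ at mutual distances at least $7$. The regions $\ell z+\Lambda_{3\ell}$
are disjoint, and each contains the corresponding box $x_z+\Lambda_{2\ell}$. Attach to
each of these sites an independent copy of all the marks. Generate the process one unit
of time after another. After time $t_z$, read the marks in $\ell z+\Lambda_{3\ell}$ from
the copy attached to $z$, translated by $(x_z,t_z)$. Since $t_z$ is a stopping time and
$x_z$ is known at that time, this does not change the law of the process. If $z$ is
closed, then $F$ fails for its copy. Hence all $m$ sites are closed with probability at
most $\eps_1^m$, and (P2) applies.
\end{proof}

Theorem~\ref{teo:rate}(i) follows, since $\lambda_0(v,p)\le(C/v)^{1/k}$ for $v\le1/C$.

\subsection{Proof of Theorem~\ref{teo:rate}(ii)}
\label{sub:lower}

\begin{prop}
\label{prop:lower}
If $p<q_k$, there is $c>0$ such that the CPDE dies out almost surely whenever
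$\lambda\ge1$ and $\lambda^{k-1}v\le c$.
\end{prop}

\begin{proof}
Fix $p'\in(p,q_k)$, and let $L$ be a large integer with $p+e^{-L}\le p'$. For
$(z,i)\in\ZZ^d\times\ZZ_+$, restart the environment with all edges open at time $L(i-1)$.
Call $(z,i)$ bad if, in this environment, some infection path starts in
$(Lz+\Lambda_L)\times[Li,L(i+1)]$ and reaches either distance $3L$ from $Lz$ or time
$L(i+3)$.

The range of dependence of the bad sites is an absolute constant $R$. If the infection
survives, the sites $(\lfloor x/L\rfloor,\lfloor t/L\rfloor)$ along longer and longer
infection paths from $(0,0)$ produce an infinite cluster of bad sites. By (P1) and
translation invariance, it suffices to show that $(0,0)$ is bad with probability at most
$\eps_0=\eps_0(d,R)$.

Let $0=u_0<\cdots<u_N=3L$ list the integers in $[0,3L]$ together with the update times in
that interval of the edges touching $\Lambda_{3L+k}$. Call a cluster light if it meets
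$\Lambda_{3L}$ and has at most $k$ sites. The light clusters are constant on each
$(u_i,u_{i+1})$. Let $H$ be the event that, for every $i$, no light cluster contains an
infection path from time $u_i$ to time $u_{i+1}$. By Lemma~\ref{lema:small}(i),
\begin{equation}
\label{eq:H}
\PP(H^c)\le\EE\Bigl[\min\Bigl(1,\
C\,|\Lambda_{3L}|\,\lambda^{k-1}v\sum_{i<N}\frac1{u_{i+1}-u_i}\Bigr)\Bigr].
\end{equation}
For fixed $L$, this tends to zero as $\lambda^{k-1}v\to0$.

Suppose that $H$ holds and $(0,0)$ is bad. Take an infection path that shows this, stopped
when it first reaches distance $3L$ or time $3L$. In every interval $(u_i,u_{i+1})$ that
it crosses completely, all its points are heavy. In the first and the last interval that
it meets, it is either heavy as well, or it moves at most $k$ in space and at most one in
time. Delete these end pieces if they are not heavy. What remains is a $k$-path that starts
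in $\Lambda_{L+k}\times[0,L+1]$ and covers a distance at least $2L-2k-2\ge L$ in space or
in time.

From time $0$ on, the restarted environment is dominated by the stationary one of density
$p'$. A union bound over the starting cell gives
\[
\PP\bigl((0,0)\text{ is bad}\bigr)\le\PP(H^c)+(2L+2k+1)^d(L+1)\,\theta_L(p').
\]
By Proposition~\ref{prop:sharp}, we can fix $L$ so that the last term is at most
$\eps_0/2$. We then choose $c$ using~\eqref{eq:H}.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{teo:rate}]
If $p<q_{k+1}$, Proposition~\ref{prop:lower} with $k+1$ in place of $k$ gives
$\lambda_0(v,p)\ge(c/v)^{1/k}$ for $v\le c$. This is (ii). In view of
Proposition~\ref{prop:qk}, it only remains to check that $q_1=p_1$.

If $p<q_1$, Proposition~\ref{prop:lower} with $k=1$ gives $\lambda_0(v,p)=\infty$ for
$v\le c$. Hence $p_1\ge q_1$. If $q_1<p<p_c$, then $\lambda_0(v,p)$ is finite for small $v$
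by (i), and so for all $v$ by~\eqref{eq:LR}. By monotonicity in $p$, we get $p_1\le q_1$.
\end{proof}

\end{document}
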